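\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sech}{\mathop{\mathrm{sech}}\nolimits}

\begin{document}

\title{Classifying the twinlike defects with matching linear spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two scalar field models are twins if they support a defect with the same profile and energy density. Sufficient conditions are known for the linear spectra of twins to agree as well. In this paper we obtain necessary and sufficient conditions for the mode frequencies and scattering amplitudes to agree, and we solve them in closed form. For a canonical kink with $N$ shape modes, the allowed on-shell functions $\cL_{,XX}$ form a family with exactly $N+1$ parameters, or $N$ if the kink is reflectionless. The known condition $\cL_{,XX}=0$ exhausts this family only for the sine-Gordon kink. For an asymptotically anti-de Sitter thick brane the family has exactly one parameter. We also determine when regularity at the vacua, or subluminal propagation, makes the known condition necessary.
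\end{abstract}

\section{Introduction}

Kinks and domain walls occur in many areas of physics~\cite{MantonSutcliffe,VilenkinShellard}. They exist in the canonical model $\cL_0=X-V(\phi)$, where $X=-\frac12\partial_\mu\phi\partial^\mu\phi$, and also in $K$-field models with a general Lagrangian $\cL(X,\phi)$~\cite{Kinflation,Babichev}. One may therefore ask how much of the Lagrangian is fixed by the properties of a defect.

Andrews, Lewandowski, Trodden and Wesley~\cite{ALTW} found that the profile and the energy density are not enough. A $K$-field model reproduces both, and is then called a twin of $\cL_0$, precisely when~\cite{ALTW,AQ1}
\begin{equation}
\label{twin}
\cL|=-2V,\qquad \cL_{,X}|=1 .
\end{equation}
The bar denotes evaluation at $X=-V$. Analogous conditions hold for thick branes~\cite{AQ1,BDGLM}.

Bazeia and Menezes~\cite{BM} then found twins whose linear spectra also agree. Adam and Queiruga~\cite{AQ2} gave sufficient algebraic conditions for this, the first of which is
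\begin{equation}
\label{AQ}
\cL_{,XX}|=0 .
\end{equation}
Later constructions, including those that match the fluctuations to higher orders, rest on the same condition~\cite{BMM,BLMM}.

Zhong and Liu~\cite{ZL} named such models \emph{special twinlike models}. They showed that, for both kinks and branes, the linear problem depends on the twin only through
\begin{equation}
\label{gamma}
\gamma(\phi)=1+2(X\cL_{,XX})| ,
\end{equation}
and they proposed the wider criterion $(X\cL_{,XX})|=c$, with $c$ constant. However, a constant $\gamma$ multiplies every frequency by $\sqrt{1+2c}$. This follows from Eq.~(\ref{SL}) below, and was noted for one class of models in Ref.~\cite{BM}. For $c\neq0$ the spectra thus agree only up to a scale. To our knowledge, it has remained open whether a twin with $\gamma\not\equiv1$ can match the spectrum exactly, and no necessary and sufficient criterion has been given.

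Here we settle both questions. We call a twin special if it has the same discrete frequencies, continuum thresholds and scattering amplitudes as the canonical defect; the precise definition is in subsection~\ref{secCrit}. Let $\phi_-<\phi_+$ be the vacua joined by the defect. We assume throughout that $\cL$ is smooth near the on-shell curve for $\phi_-<\phi<\phi_+$, that $\gamma>0$, and that for some constants $\gamma_\pm>0$ and $\epsilon>0$
\begin{equation}
\label{adm}
\fl
[(\phi-\phi_\pm)\partial_\phi]^n(\gamma-\gamma_\pm)=O(|\phi-\phi_\pm|^\epsilon)
\quad\textrm{as }\phi\to\phi_\pm,\qquad n=0,1,2 .
\end{equation}
We call such twins \emph{admissible}. Condition (\ref{adm}) holds whenever the Lagrangian is smooth at the vacua, and it also holds for the singular Lagrangians of Refs.~\cite{BM,ZL}.

Our main tool in flat space-time is the isospectral transformation of Abraham and Moses~\cite{AM,GT}. Isospectral deformations have been used before to generate new \emph{canonical} models~\cite{DeyKumar,HK}, in which the potential and the kink both change. We show that every such deformation can instead be produced by the kinetic term, with the kink and its energy density left unchanged.

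In section~\ref{sec2} we find all special twins of a kink, Eq.~(\ref{main}), and determine when Eq.~(\ref{AQ}) is necessary. In section~\ref{sec3} we find all special twins of a thick brane, Eq.~(\ref{mainB}). Both sections end with elementary examples. Section~\ref{sec4} collects the results.

\section{Special twinlike kinks in flat space-time}
\label{sec2}

Let $V$ be smooth on $[\phi_-,\phi_+]$ and positive inside, with double zeros at the ends and $V_{,\phi\phi}(\phi_\pm)=m_\pm^2>0$. After a reflection we may assume $m_-\leq m_+$. The kink obeys $z\equiv\phi'=\sqrt{2V}$, where a prime denotes $d/dx$, and its energy density is $z^2$. We write $E$ for the total energy and
\begin{equation}
s(\phi)=\frac1E\int_{\phi_-}^{\phi}\sqrt{2V}\,d\phi=\frac1E\int_{-\infty}^x z^2dx
\end{equation}
for the fraction of it that lies to the left of a given point.

By Eqs.~(\ref{twin}) and (\ref{gamma}), the general twin is
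\begin{equation}
\label{Lag}
\cL=X-V+\frac{1-\gamma(\phi)}{4V}(X+V)^2+O\big((X+V)^3\big).
\end{equation}
The last term does not enter the linear problem and remains arbitrary. Classifying the special twins therefore means classifying the functions $\gamma$.

\subsection{The quadratic action and its inversion}

Put $\delta\phi=zu$. To first order $X+V=-z^2u'$, so Eq.~(\ref{Lag}) gives, up to a total derivative,
\begin{equation}
\delta^{(2)}\cL=\frac12z^2\left[(\partial_tu)^2-\gamma u'^2\right].
\end{equation}
Thus $\sqrt\gamma$ is the local propagation speed, and a mode of frequency $\omega$ obeys
\begin{equation}
\label{SL}
-(\gamma z^2u')'=\omega^2z^2u .
\end{equation}
As in Refs.~\cite{ZL,ZLkink}, we introduce
\begin{equation}
\label{xi}
d\xi=\gamma^{-1/2}dx,\qquad \theta=E^{-1/2}\gamma^{1/4}z,\qquad f=\theta u ,
\end{equation}
and denote $d/d\xi$ by a dot. Then
\begin{equation}
\label{Sch}
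-\ddot f+Qf=\omega^2f,\qquad Q=\ddot\theta/\theta .
\end{equation}
For an admissible twin $\xi$ covers the real line, and $Q\to\gamma_\pm m_\pm^2$ exponentially as $\xi\to\pm\infty$. The canonical potential is $Q_0=V_{,\phi\phi}(\phi(x))$.

The passage from $\gamma$ to $\theta$ can be inverted. Equation (\ref{xi}) implies $\theta^2d\xi=ds$ for every $\gamma$, so that
\begin{equation}
\label{inv}
s(\phi)=\int_{-\infty}^{\xi}\theta^2d\xi,\qquad
\sqrt{\gamma(\phi)}=\frac{E\,\theta^2(\xi)}{2V(\phi)} .
\end{equation}
Conversely, take any smooth positive $\theta$ of unit norm on the line. The first relation defines $\xi(\phi)$, the second defines $\gamma(\phi)$, and differentiating the first returns Eq.~(\ref{xi}). We conclude:

\emph{Every Schr\"odinger operator on the line with a smooth potential and a normalizable ground state at zero energy is the fluctuation operator of a twin of the given kink. The function $\gamma$ of this twin is unique, and is given by Eq.~(\ref{inv}).}

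Admissibility is not imposed in this statement. Equation (\ref{inv}) also shows why $\gamma$ need not be constant for a special twin. The potentials have to be compared as functions of their own coordinates $\xi$ and $x$, and even then they need only be isospectral.

\subsection{The matching criterion}
\label{secCrit}

Equal continuum thresholds require $\gamma_\pm=1$. Let $k_\pm=(\omega^2-m_\pm^2)^{1/2}$, taken positive or positive imaginary, and let $f_\pm\sim e^{\pm ik_\pm\xi}$ as $\xi\to\pm\infty$ be the Jost solutions of Eq.~(\ref{Sch}). For $\omega>m_-$ the transmission and reflection amplitudes are defined by
\begin{equation}
\label{RT}
Tf_+=\bar f_-+Rf_- .
\end{equation}
They also determine the amplitudes for incidence from the right. We call an admissible twin \emph{special} if, for some choice of the origin of $\xi$, the potentials $Q$ and $Q_0$ have the same limits, the same eigenvalues, and the same $R$ and $T$.

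Let $0=\omega_0^2<\omega_1^2<\dots<\omega_N^2<m_-^2$ be the eigenvalues of $Q_0$, so that $N$ is the number of shape modes. The real normalized eigenfunctions $\psi_j$ are asymptotic to nonzero multiples of $e^{-\kappa_{j\pm}|\xi|}$, where $\kappa_{j\pm}=(m_\pm^2-\omega_j^2)^{1/2}$. The square of the coefficient at $-\infty$ is the norming constant $C_j$.

We use the uniqueness theorem of inverse scattering in the following form. A real potential with limits $m_\pm^2$, for which $(1+\xi^2)|Q-m_\pm^2|$ is integrable on the respective half-lines, is determined by these limits, $R$, $T$, the eigenvalues and the norming constants. See Ref.~\cite{DT} for $m_-=m_+$ and Refs.~\cite{CK,EGLT} for $m_-\neq m_+$.

A special twin can therefore differ from the canonical kink only in its norming constants. These are changed by the Abraham--Moses transformation~\cite{AM,GT}, which we verify in the form we need. Let
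\begin{eqnarray}
\psi=(\psi_0,\dots,\psi_N)^T,\qquad \Omega=\mathrm{diag}(\omega_j^2),\nonumber\\
\Lambda=\mathrm{diag}(\lambda_0,\dots,\lambda_N),\qquad \lambda_j>-1 .
\end{eqnarray}
Regarding $\psi$ and $Q_0$ as functions of the variable $\xi$, define
\begin{equation}
\fl
I=\int_{-\infty}^{\xi}\psi\psi^Td\xi,\qquad M=1+I\Lambda,\qquad
\chi=M^{-1}\psi,\qquad h=\psi^T\Lambda\chi .
\end{equation}
Since $0\leq I\leq1$, the determinant $\det M=\det(1+I^{1/2}\Lambda I^{1/2})$ has a positive lower bound. Hence $M^{-1}$ is bounded.

Differentiate $M\chi=\psi$ twice, and use the Wronskian identity $\Omega I-I\Omega=\psi\dot\psi^T-\dot\psi\psi^T$. This gives
\begin{eqnarray}
M\ddot\chi&=&\ddot\psi-h\dot\psi-(\dot h+\psi^T\Lambda\dot\chi)\psi,\\
M\Omega\chi&=&\Omega\psi+h\dot\psi-(\dot\psi^T\Lambda\chi)\psi .
\end{eqnarray}
Adding the two lines, we obtain
\begin{equation}
\label{chi}
-\ddot\chi+Q_\Lambda\chi=\Omega\chi,\qquad Q_\Lambda\equiv Q_0-2\dot h ,
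\end{equation}
where $\dot h$ decays exponentially. Next, $I_{jk}=O(\psi_j\psi_k)$ at $-\infty$ and $I_{jk}-\delta_{jk}=O(\psi_j\psi_k)$ at $+\infty$. The relation $\chi=\psi-I\Lambda\chi$ then yields
\begin{equation}
\label{chiAs}
\frac{\chi_j}{\psi_j}\to1\quad(\xi\to-\infty),\qquad
\frac{\chi_j}{\psi_j}\to\frac1{1+\lambda_j}\quad(\xi\to+\infty).
\end{equation}
Moreover,
\begin{equation}
\label{prim}
\frac{d}{d\xi}(M^{-1}I)=\chi\psi^T(1-\Lambda M^{-1}I)=\chi\psi^T(1+\Lambda I)^{-1}=\chi\chi^T .
\end{equation}
So $\sqrt{1+\lambda_j}\,\chi_j$ is a normalized eigenfunction of $Q_\Lambda$, with norming constant $(1+\lambda_j)C_j$.

Now let $f$ solve the canonical equation at a value of $\omega^2$ that is not an eigenvalue, and put
\begin{equation}
B=(\Omega-\omega^2)^{-1}(\psi\dot f-\dot\psi f),\qquad \tilde f=f-\chi^T\Lambda B .
\end{equation}
Then $\dot B=\psi f$, and Eq.~(\ref{chi}) gives
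\begin{equation}
\ddot{\tilde f}=\ddot f-\ddot\chi^T\Lambda B-(\dot\chi^T\Lambda\psi+\dot h)f-h\dot f=(Q_\Lambda-\omega^2)\tilde f .
\end{equation}
At both ends $\tilde f-f=o(|f|+|\dot f|)$. Hence $Q_\Lambda$ has the canonical $R$ and $T$. It has no additional eigenvalue either, because a solution that decays on the left and grows on the right is mapped to one of the same kind. In particular, $\chi_0$ is its ground state and has no zeros.

We can thus insert $\theta=\sqrt{1+\lambda_0}\,|\chi_0|$ into Eq.~(\ref{inv}). With Eq.~(\ref{prim}) the result is
\begin{equation}
\label{main}
\fl
s(\phi)=(1+\lambda_0)\,(M^{-1}I)_{00}(\xi),\qquad
\sqrt{\gamma(\phi)}=\frac{(1+\lambda_0)E\,\chi_0^2(\xi)}{2V(\phi)} .
\end{equation}
Since also $s=I_{00}(x)$, a comparison of the exponential tails by means of Eq.~(\ref{chiAs}) gives
\begin{equation}
\label{shift}
d_\pm\equiv\lim_{x\to\pm\infty}(x-\xi)=\frac{\ln(1+\lambda_0)}{2m_\pm} .
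\end{equation}

This twin is admissible. Near $+\infty$ we have $\sqrt\gamma=p(\xi)/p_0(x)$, where $p=\theta^2/\int_\xi^\infty\theta^2$ and $p_0$ is the same expression for $\psi_0$. As $Q_\Lambda-m_+^2$ is exponentially small, so are $\dot\theta/\theta+m_+$ and $p-2m_+$. The equations
\begin{equation}
\dot p=p\,\Big(p+\frac{2\dot\theta}{\theta}\Big),\qquad
\frac{d}{d\xi}\frac{\dot\theta}{\theta}=Q_\Lambda-\frac{\dot\theta^2}{\theta^2}
\end{equation}
show that $\dot p$ and $\ddot p$ are exponentially small too, and the same holds for $p_0$. This gives Eq.~(\ref{adm}) with $\gamma_+=1$. The other end is treated in the same way.

Conversely, consider any special twin. Choose $1+\lambda_j$ to be the ratio of its $j$th norming constant to $C_j$. The uniqueness theorem gives $Q=Q_\Lambda$, and Eq.~(\ref{inv}) gives Eq.~(\ref{main}).

It remains to count the parameters. The function $\gamma$ fixes $Q$ up to a translation by some $d$, which multiplies $R$ by $e^{2ik_-d}$. If $R\not\equiv0$, only one origin reproduces the canonical $R$, so different $\Lambda$ give different $\gamma$. If $R\equiv0$, then $m_-=m_+$, because $|R|=1$ between unequal thresholds. Every origin is then allowed, and exactly one of them gives $\lambda_0=0$. We have proved the following criterion:

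\emph{An admissible twin is special if and only if $\cL_{,XX}|=(1-\gamma)/(2V)$, with $\gamma$ given by Eq.~(\ref{main}) for some $\lambda_0,\dots,\lambda_N>-1$. If $R\not\equiv0$, these $N+1$ numbers label the functions $\gamma$ one-to-one. If $R\equiv0$, one can set $\lambda_0=0$, and the remaining $N$ numbers do so.}

When only $\lambda_0$ is nonzero, the solution requires no knowledge of the modes. Put $\beta=1+\lambda_0$, and let $\varphi$ be the value of the canonical kink at the position $\xi$. The first relation in Eq.~(\ref{main}) becomes $s(\phi)=\beta s(\varphi)/[1+\lambda_0s(\varphi)]$. Define
\begin{equation}
\label{tauG}
\tau=\frac{s}{1-s},\qquad G=\Big(\frac{d\ln\tau}{dx}\Big)^{-1}=\frac{Es(1-s)}{2V} .
\end{equation}
Since $\sqrt\gamma=dx/d\xi$, we get
\begin{equation}
\label{beta}
\sqrt{\gamma(\phi)}=\frac{G(\phi)}{G(\varphi)},\qquad \tau(\phi)=\beta\,\tau(\varphi),\qquad\beta>0 .
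\end{equation}

Suppose that this gives $\gamma\equiv1$ for some $\beta\neq1$. Then $G$ is periodic in $\ln\tau$. It also has the limits $1/(2m_\pm)$, so it is constant. This means $s'\propto s(1-s)$, that is, $\phi'\propto\sech m_+(x-x_0)$, which is the sine-Gordon kink. That kink has $R\equiv0$ and $N=0$, so by the criterion it admits no free parameter. Therefore \emph{every kink except the sine-Gordon kink has special twins with nonconstant $\gamma$.}

\subsection{When the known condition is necessary}

So far the phases of the waves have been referred to $\xi$. One may instead refer them to the physical coordinate $x$, with the two kinks at the same position. We call an admissible twin \emph{strictly special} if its thresholds, its eigenvalues and the amplitudes so defined are the canonical ones.

For such a twin $\gamma_\pm=1$, so the limits $d_\pm$ of $x-\xi$ exist. Choose the origin of $\xi$ so that $d_-=0$. The amplitudes referred to $x$ are then $R$ and $Te^{-ik_+d_+}$. Both $T$ and its canonical counterpart tend to $1$ at high frequency. Hence $d_+=0$, or
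\begin{equation}
\label{sum}
\int_{-\infty}^{\infty}\big(1-\gamma^{-1/2}\big)\,dx=0 .
\end{equation}
The twin is therefore special, and Eq.~(\ref{shift}) gives $\lambda_0=0$. Conversely, $\lambda_0=0$ implies $d_\pm=0$.

Let now $\lambda_0=0$ and $\Lambda\neq0$, and let $j$ be the largest index with $\lambda_j\neq0$. Write $M^{-1}I=I-IKI$, where $K=\Lambda M^{-1}=(1+\Lambda I)^{-1}\Lambda$. Equation (\ref{main}) becomes
\begin{equation}
\label{IKI}
\int_x^\xi\psi_0^2=(IKI)_{00}(\xi).
\end{equation}
The $k$th row and column of $K$ vanish whenever $\lambda_k=0$. Also, $K$ tends to $\Lambda$ at $-\infty$ and to $\Lambda(1+\Lambda)^{-1}$ at $+\infty$. At both ends $|I_{0k}|\simeq|\psi_0\psi_k|/(m_\pm+\kappa_{k\pm})$ for $k\neq0$, so the term $K_{jj}I_{0j}^2$ dominates the right-hand side of Eq.~(\ref{IKI}). Since $\xi-x\to0$, we find
\begin{equation}
\label{tail}
\xi-x\simeq\frac{K_{jj}(\pm\infty)}{(m_\pm+\kappa_{j\pm})^2}\,\psi_j^2\propto e^{-2\kappa_{j\pm}|x|},
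\end{equation}
with a nonzero coefficient. If $\cL_{,XX}|$ were bounded near $\phi_\pm$, we would have $\gamma-1=O(V)$ and hence $\xi-x=O(e^{-2m_\pm|x|})$. This contradicts Eq.~(\ref{tail}), because $\kappa_{j\pm}<m_\pm$. Together with Eq.~(\ref{sum}), this proves:

\emph{The strictly special twins form the $N$-parameter family $\lambda_0=0$. Such a twin must satisfy $\cL_{,XX}|=0$ in each of the following cases: the kink has no shape mode; $\cL_{,XX}|$ is bounded near one of the vacua; or the propagation is nowhere superluminal, $\gamma\leq1$.}

The divergence of $\cL_{,XX}|$ in the nontrivial strictly special twins is weaker than the $1/V$ of Ref.~\cite{ZL}, since $\gamma\to1$. It is also compatible with the null energy condition. For instance, one may complete Eq.~(\ref{Lag}) to
\begin{equation}
\cL=X-V+\frac{\varepsilon^2}{2}(1-\gamma)V\Big[1-\cos\frac{X+V}{\varepsilon V}\Big].
\end{equation}
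For small $\varepsilon$ this has $\cL_{,X}>0$ for all $X$, and $\cL-\cL_0=o(V)$ at the vacua, uniformly in $X$.

\subsection{Explicit examples}

\subsubsection{Example I}
For $V=\frac12(1-\phi^2)^2$ the kink is reflectionless, with $m_\pm=2$ and one shape mode at $\omega_1^2=3$. Here $G=(4-\phi^2)/12$ and $2s-1=\sigma\equiv(3\phi-\phi^3)/2$. Equation (\ref{beta}) gives
\begin{equation}
\label{phi4}
\gamma=\Big(\frac{4-\phi^2}{4-\varphi^2}\Big)^2,\qquad
\varphi=2\sin\Big(\frac13\arcsin\frac{\sigma-\alpha}{1-\alpha\sigma}\Big),
\end{equation}
where $\alpha=(\beta-1)/(\beta+1)\in(-1,1)$. As $\kappa_0=2$ and $\kappa_1=1$, the translation that restores $\lambda_0=0$ produces $1+\lambda_1=\beta^{-1/2}$. So Eq.~(\ref{phi4}) lists all special twins of the $\phi^4$ kink, and all of them are strictly special.

As a check, expanding Eq.~(\ref{phi4}) at $x\to-\infty$ gives $\xi-x\simeq\frac23\lambda_1e^{2x}$. This agrees with Eq.~(\ref{tail}), since $\psi_1^2\simeq6e^{2x}$.

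In the limits $\alpha\to\pm1$ one obtains $\gamma=(4-\phi^2)^2/9$ and $\theta=\sech2\xi$. This twin is no longer special. It has the profile and energy density of the $\phi^4$ kink, but the fluctuation operator of the sine-Gordon kink.

\subsubsection{Example II}
For $V=\frac12\phi^2(1-\phi^2)^2$ on $[0,1]$ we have $m_-=1$ and $m_+=2$. There is no shape mode, because the supersymmetric partner potential $z(1/z)''=1+3\phi^4$ is nowhere below $m_-^2$. With $q=1-\phi^2$ one finds $s=1-q^2$ and $G=(1+q)/4$. The complete list of special twins is therefore
\begin{equation}
\sqrt\gamma=(1+q)\bigg[1+\frac{\sqrt\beta\,q}{\sqrt{1+(\beta-1)q^2}}\bigg]^{-1}.
\end{equation}
For $\beta>1$ we have $\gamma<1$ throughout the kink. Thus a nontrivial twin that is special, but not strictly so, can be subluminal.

\subsubsection{Example III}
Such a twin can also be regular at the vacua. The functions $\tau^{1/2}$ and $\tau^{-1/2}$ are smooth coordinates near $\phi_-$ and $\phi_+$, respectively. Hence $\varphi(\phi)$ is smooth on $[\phi_-,\phi_+]$, as is $G$. Expanding Eq.~(\ref{tauG}) gives
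\begin{equation}
G_{,\phi}(\phi_\pm)=-\frac{V_{,\phi\phi\phi}(\phi_\pm)}{9m_\pm^3}.
\end{equation}
If $V_{,\phi\phi\phi}(\phi_\pm)=0$, then $1-\gamma$ in Eq.~(\ref{beta}) vanishes to second order at both vacua, and $\cL_{,XX}|$ is smooth there.

This applies to the double sine-Gordon potential $V=\frac12\cos^2\phi\,(1+\eta\cos^2\phi)$ with $\eta>0$. Its twins (\ref{beta}) with $\beta\neq1$ can be given smooth Lagrangians, and they violate Eq.~(\ref{AQ}). Since $d_+=d_-\equiv d$, their transmission amplitude is the canonical one even when referred to $x$. The only change is the phase $e^{2ik_-d}$ in the reflection amplitude, which is what a rigid displacement of the canonical kink would produce.

\section{Special twinlike thick branes}
\label{sec3}

We now couple the scalar field to five-dimensional gravity,
\begin{equation}
S=\int d^5x\sqrt{-g}\,\Big(\frac{\mathcal{R}}{2\kappa_5^2}+\cL(X,\phi)\Big),
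\end{equation}
where $\mathcal{R}$ is the scalar curvature. We consider backgrounds with $\phi=\phi(y)$ and
\begin{equation}
ds^2=a^2\eta_{\mu\nu}dx^\mu dx^\nu+dy^2=a^2(\eta_{\mu\nu}dx^\mu dx^\nu+dr^2).
\end{equation}
In this section a prime denotes $d/dr$. The scalar sector has no normalizable zero mode, so Eq.~(\ref{inv}) is not available. Equation (\ref{beta}) nevertheless has a counterpart, which turns out to give the complete answer.

\subsection{The superpotential and the background}

The canonical brane follows from a superpotential $W(\phi)$ through~\cite{DFGK}
\begin{equation}
\fl
\partial_y\phi=W_\phi,\qquad \partial_y\ln a=-\frac{\kappa_5^2}{3}W,\qquad
V=\frac12W_\phi^2-\frac23\kappa_5^2W^2 .
\end{equation}
The bar now denotes evaluation at $X=-\frac12W_\phi^2$. A twin has the same scalar profile, geometry and energy density. This requires $\cL|=\cL_0|$ and $\cL_{,X}|=1$~\cite{AQ1}, so that
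\begin{equation}
\label{LagB}
\cL=X-V+\frac{1-\gamma(\phi)}{2W_\phi^2}\Big(X+\frac12W_\phi^2\Big)^2+\cdots,
\end{equation}
where the omitted terms are at least cubic in $X+\frac12W_\phi^2$.

We take $W$ smooth on $[\phi_-,\phi_+]$, with $W_\phi>0$ inside and simple zeros of $W_\phi$ at the ends. We also assume $W(\phi_-)<0<W(\phi_+)$. The geometry is then asymptotically anti-de Sitter, and $a$ decays on both sides. No reflection symmetry is assumed.

Let us write $A\approx|r|^n$ if $A=C|r|^n(1+\delta)$ with $C\neq0$, where $\delta$, $r\delta'$ and $r^2\delta''$ are $O(|r|^{-\epsilon})$ for some $\epsilon>0$. Linearizing the background equations at $\phi_\pm$ gives, as $r\to\pm\infty$,
\begin{equation}
\label{asB}
\fl
a\approx|r|^{-1},\qquad \phi-\phi_\pm\approx|r|^{1-\nu_\pm},\qquad W_\phi\approx|r|^{1-\nu_\pm},\qquad
\nu_\pm=1+\frac{3|W_{\phi\phi}(\phi_\pm)|}{\kappa_5^2|W(\phi_\pm)|}.
\end{equation}
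Since $W$ is smooth, the corresponding bounds for background quantities hold for derivatives of every order. Admissibility says that $\gamma\approx|r|^0$.

\subsection{Linearization and the massless solutions}

The tensor and vector modes depend only on $a$, so they are common to all twins. The scalar modes of four-dimensional mass $m$ obey~\cite{ZLbrane}
\begin{equation}
\label{wEq}
-w''+U_0w=\frac{m^2}{\gamma}w,\qquad U_0=z\Big(\frac1z\Big)'',\qquad
z\propto\frac{a^{3/2}W_\phi}{W}.
\end{equation}
Here $w=a^{3/2}\Psi/\phi'$, and $\Psi$ is the gauge-invariant scalar perturbation of the metric. With $d\xi=\gamma^{-1/2}dr$ and $f=\gamma^{-1/4}w$, this becomes
\begin{equation}
\label{SchB}
-\ddot f+Uf=m^2f,\qquad U=\theta\,\frac{d^2}{d\xi^2}\frac1\theta,\qquad\theta=\gamma^{1/4}z .
\end{equation}
The normal mode used in Ref.~\cite{ZL} is the superpartner $\dot f+(\dot\theta/\theta)f$, and carries the same information for $m\neq0$. We work with $f$ because the potential $\ddot\theta/\theta$ of the partner is singular where $W=0$.

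In terms of $F=a^{3/2}W_\phi w=a^2\Psi$, Eq.~(\ref{wEq}) reads
\begin{equation}
\label{FEq}
-\partial_y\Big(\frac{\partial_yF}{a^2W_\phi^2}\Big)+\frac{2\kappa_5^2}{3a^2}F=\frac{m^2F}{\gamma a^4W_\phi^2}.
\end{equation}
The coefficient of $F$ on the left is fixed by the massless solution $w=1/z$, that is, $F\propto W$. This form shows that $U_0$ and $U$ are smooth and that the operator is positive.

Two further massless solutions are
\begin{equation}
\label{Fpm}
F_\pm=WJ_\pm+\frac{3a^2}{2\kappa_5^2},\qquad J_\pm=\int_{\pm\infty}^ya^2dy .
\end{equation}
Indeed, $\partial_yF_\pm=W_\phi^2J_\pm$, and Eq.~(\ref{FEq}) with $m=0$ follows at once. The function $F_-$ increases from zero to a finite limit, while $F_+$ decreases from a finite limit to zero. The corresponding $w_\pm$ are thus positive and independent, and
\begin{equation}
\label{wAs}
w_\pm\approx|r|^{1/2-\nu_\pm},\qquad w_\mp\approx|r|^{1/2+\nu_\pm}\qquad(r\to\pm\infty).
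\end{equation}
The counterparts of the functions (\ref{tauG}) are
\begin{equation}
\label{tauGB}
\tau=\frac{w_-}{w_+}=\frac{F_-}{F_+},\qquad G=w_+w_-=\frac{F_+F_-}{a^3W_\phi^2}.
\end{equation}
We regard them as functions of $r$ or of $\phi$, as convenient. The Wronskian of $w_\pm$ is constant, so $\tau'\propto w_+^{-2}$ and $(\ln\tau)'\propto1/G$. In particular, $\tau$ increases from $0$ to $\infty$.

Finally, $\gamma^{-1/4}w_\pm$ solve Eq.~(\ref{SchB}) with $m=0$, and $\xi\approx|r|$. Equation (\ref{wAs}) then shows that every admissible twin has
\begin{equation}
\label{Utail}
U=\frac{\nu_\pm^2-1/4}{\xi^2}+O(|\xi|^{-2-\epsilon})\qquad(\xi\to\pm\infty)
\end{equation}
for some $\epsilon>0$, with the \emph{same} $\nu_\pm$. The scalar spectrum is therefore always the continuum $m^2\geq0$, without bound states. Twins can differ only in their scattering amplitudes, which encode the Kaluza--Klein resonances. We define $R$ and $T$ by Eq.~(\ref{RT}) with $k_\pm=m$, and call the twin special if they are canonical for some origin of $\xi$.

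\subsection{The matching criterion}

The uniqueness theorem of section~\ref{sec2} does not cover inverse-square tails, and for such tails uniqueness can fail~\cite{ADM}. We show that it holds here because $\nu_\pm$ are fixed. The proof adapts a standard comparison of fundamental matrices (see, e.g., Ref.~\cite{FY}).

We need the following properties of the Jost solutions at fixed $\xi$. Since $U$ is integrable, $f_\pm$ and $\dot f_\pm$ are analytic for $\mathrm{Im}\,m>0$ and continuous for $\mathrm{Im}\,m\geq0$, $m\neq0$. As $|m|\to\infty$ in this half-plane,
\begin{equation}
\label{high}
e^{\mp im\xi}f_\pm\to1,\qquad \frac{e^{\mp im\xi}\dot f_\pm}{\pm im}\to1 .
\end{equation}
The remainder in Eq.~(\ref{Utail}) has a finite first moment at infinity. The Volterra series for $f_\pm$ about the Hankel solution $\sqrt{m|\xi|}\,H^{(1)}_{\nu_\pm}(m|\xi|)$, multiplied by $m^{\nu_\pm-1/2}$, then converges uniformly down to $m=0$; see Ref.~\cite{CS} and appendix~B of Ref.~\cite{KT}. Consequently, as $m\to0$ in the closed half-plane,
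\begin{equation}
\label{low}
m^{\nu_\pm-1/2}f_\pm\to c_\pm\gamma^{-1/4}w_\pm,\qquad c_\pm\neq0,
\end{equation}
and the $\xi$-derivatives converge as well.

Consider a special twin. Let $f_{0\pm}$ be the Jost solutions of the canonical potential, regarded as a function $U_0(\xi)$. Define
\begin{equation}
\Phi=\left(\begin{array}{cc}f_-&f_+\\ \dot f_-&\dot f_+\end{array}\right),\qquad P=\Phi\,\Phi_0^{-1},
\end{equation}
where $\Phi_0$ is built in the same way from $f_{0\pm}$. On the real axis $\det\Phi$ and $\det\Phi_0$ both equal $2im/T$, so they coincide in the upper half-plane. Their common value $\Delta$ has no zeros for $m\neq0$, as there are no bound states.

For real $m\neq0$, Eq.~(\ref{RT}) and its complex conjugate express $\Phi(-m)=\overline{\Phi(m)}$ as $\Phi(m)$ times a matrix that depends only on $R$ and $T$. The same matrix occurs for $\Phi_0$, so $P(-m)=P(m)$. Hence $P$ extends to an even analytic function on the whole $m$-plane with the origin removed. Its first row is
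\begin{equation}
P_{11}=\frac{f_-\dot f_{0+}-f_+\dot f_{0-}}{\Delta},\qquad
P_{12}=\frac{f_+f_{0-}-f_-f_{0+}}{\Delta}.
\end{equation}

By Eq.~(\ref{low}), both numerators are $O(|m|^{1-\nu_+-\nu_-})$ near the origin. Since $w_+$ and $w_-$ are independent, $m^{\nu_++\nu_--1}\Delta$ has a nonzero limit. The singularity at $m=0$ is therefore removable. By Eq.~(\ref{high}), $P_{11}\to1$ and $P_{12}\to0$ at infinity. Liouville's theorem gives $P_{11}=1$ and $P_{12}=0$. Thus $f_\pm=f_{0\pm}$, and
\begin{equation}
\label{UU}
U(\xi)=U_0(\xi).
\end{equation}

We now solve Eq.~(\ref{UU}) for $\gamma$. The massless solution that decays at a given end is unique up to a factor, so $\gamma^{-1/4}w_\pm(r)\propto w_\pm(\xi)$. Taking the ratio gives $\tau(r)=\beta\tau(\xi)$ for some $\beta>0$, and the logarithmic derivative gives $dr/d\xi=G(r)/G(\xi)$. Let $\varphi$ be the value of the background field at the conformal position $\xi$. Then
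\begin{equation}
\label{mainB}
\sqrt{\gamma(\phi)}=\frac{G(\phi)}{G(\varphi)},\qquad\tau(\phi)=\beta\,\tau(\varphi),\qquad\beta>0 .
\end{equation}

Conversely, for any $\beta>0$ define $\xi(r)$ by $\tau(r)=\beta\tau(\xi)$, and put $\sqrt\gamma=dr/d\xi$. From $\tau'\propto w_+^{-2}$ we get $\gamma^{-1/4}w_+(r)=\beta^{-1/2}w_+(\xi)$. The potentials $U$ and $U_0$ then have a common positive massless solution, which implies Eq.~(\ref{UU}). Moreover, $\tau\approx|r|^{\pm2\nu_\pm}$, with bounds on derivatives of every order. So the twin is admissible, with
\begin{equation}
\label{gpm}
\gamma_+=\beta^{1/\nu_+},\qquad\gamma_-=\beta^{-1/\nu_-}.
\end{equation}
We have proved the following criterion:

\emph{An admissible twin of the brane is special if and only if $\cL_{,XX}|=(1-\gamma)/W_\phi^2$, with $\gamma$ given by Eqs.~(\ref{Fpm}), (\ref{tauGB}) and (\ref{mainB}). Different $\beta$ give different $\gamma$, and $\gamma$ is nonconstant for every $\beta\neq1$.}

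By Eq.~(\ref{gpm}), for $\beta\neq1$ one of $\gamma_\pm$ is larger than $1$ and the other is smaller. Hence \emph{a special twin of a brane must satisfy $\cL_{,XX}|=0$ if $\cL_{,XX}|$ is bounded near one vacuum, or if $\gamma\leq1$ everywhere, or if $\gamma_+=\gamma_-$.} The last case includes all reflection-symmetric twins and all twins with constant $\gamma$.

\subsection{Example}

Take $\kappa_5^2=3$ and $W=\sin\phi$. This is one of Gremm's branes~\cite{Gremm}, with $\sin\phi=\tanh y$ and $a=\sech y$. Equations (\ref{Fpm}) and (\ref{tauGB}) give
\begin{equation}
F_\pm=\frac12(1\mp\tanh y)^2,\qquad\tau=e^{4y},\qquad G=\frac14\cosh y .
\end{equation}
With $\beta=e^{4b}$, Eq.~(\ref{mainB}) becomes $\sqrt\gamma=\cosh y/\cosh(y-b)$. Up to cubic terms, the special twins of this brane are therefore exactly
\begin{equation}
\fl
\cL=X-V+\frac{1-(\cosh b-\sinh b\,\sin\phi)^{-2}}{2\cos^2\phi}\Big(X+\frac12\cos^2\phi\Big)^2,
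\qquad b\in\mathbb{R},
\end{equation}
where $V=\frac12\cos^2\phi-2\sin^2\phi$.

The agreement of the spectra can be checked directly. For this background Eq.~(\ref{FEq}) reduces to
\begin{equation}
-\partial_y^2\Psi+4\Psi=m^2\,\frac{\cosh^2y}{\gamma}\,\Psi=m^2\cosh^2(y-b)\,\Psi .
\end{equation}
At each mass, the mode $\Psi$ of the twin is the canonical mode translated by $b$, while the brane and its gravitons stay in place.

\section{Summary and comments}
\label{sec4}

We have found all admissible twins that reproduce the mode frequencies and scattering amplitudes of a canonical kink or thick brane. For a kink with $N$ shape modes they are given by Eq.~(\ref{main}). There are $N+1$ parameters, which reduce to $N$ if the kink is reflectionless or if the phases are referred to the physical coordinate. For a brane they are given by Eq.~(\ref{mainB}), with one parameter. In each family the known condition $\cL_{,XX}|=0$ is a single point. For strictly special twins of kinks, and for special twins of branes, this point is singled out by regularity at one vacuum, and also by the absence of superluminal propagation.

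Weaker notions of matching can be treated with the same formulas. Equation (\ref{SL}) is unchanged when $\gamma$ and $\omega^2$ are multiplied by a common constant, and so is Eq.~(\ref{wEq}) with $m^2$ in place of $\omega^2$. Hence the spectral data agree up to an overall scale of frequency if and only if $\gamma$ is a constant multiple of a function in our list. The models of Ref.~\cite{ZL} are the multiples of $\gamma\equiv1$. If only the discrete frequencies of a kink are to be matched, Eq.~(\ref{inv}) converts every Schr\"odinger potential with those eigenvalues into a twin.

Our proofs use nondegenerate vacua and, for branes, anti-de Sitter asymptotics. They do not cover compactons, kinks with power-law tails, or twins that violate Eq.~(\ref{adm}). They also concern only the linear problem. The new twins have different mode functions and cubic couplings from the canonical model, so kink collisions and the decay of shape modes are natural processes in which to look for differences.

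\end{document}
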